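\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof of the global ACC for foliated threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Liu, Luo, and Meng: for lc foliated log Calabi-Yau triples $(X,\Ff,B)$ of dimension at most $3$ with coefficients in a fixed DCC set of rational numbers, only finitely many coefficients occur, and the index of $K_{\Ff}+B$ is bounded when $B\neq 0$. The proof constructs a section of a bounded multiple of $K_{\Ff}+B$ directly. It needs no resolution, minimal model program, or abundance theorem for foliated threefolds, and no canonical bundle formula for foliations.
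\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

All varieties are defined over $\Cc$.

The global ACC of Hacon, M\textsuperscript{c}Kernan, and Xu \cite[Theorem 1.5]{HMX14} says that only finitely many elements of a DCC set can be coefficients of lc log Calabi-Yau pairs of a given dimension. Its proof rests on effective birationality, which is false for foliations. Liu, Luo, and Meng nevertheless obtained a foliated analogue in dimension three, together with a bound on the index.

\medskip

\noindent\textbf{Global ACC for foliated threefolds}. The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{LLM23}}]\label{thm: main}
For every DCC set $\Gamma\subset[0,1]\cap\Qq$ there is a positive integer $I=I(\Gamma)$ with the following property. If $(X,\Ff,B)$ is a projective lc foliated triple with $\dim X\leq 3$, $B\in\Gamma$, and $K_{\Ff}+B\equiv 0$, then:
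\begin{enumerate}
\item every coefficient of $B$ lies in $\frac{1}{I}\Zz\cap[0,1]$, and
\item $I(K_{\Ff}+B)\sim 0$ provided that $B\neq 0$.
\end{enumerate}
\end{thm}

The closest earlier results are the following.
\begin{enumerate}
\item The case $\Ff=T_X$ is the index theorem for usual pairs (Theorem \ref{thm: classical}). We quote it, as does \cite{LLM23}.
\item For surfaces, part (1) is due to Y.-A. Chen \cite[Theorem 2.5]{Che22}.
\item The proof in \cite{LLM23} uses resolution of foliated threefolds, the foliated minimal model program in ranks one and two, and abundance for numerically trivial foliated triples \cite{CS20,CS21}. It introduces generalized foliated quadruples and develops a canonical bundle formula and a surface index theorem for them. The discriminant is controlled by the ACC for foliated lc thresholds \cite{Che22}, and the moduli part by effective semi-ampleness theorems \cite{PS09,Flo14}.
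\item Part (1) was extended to real coefficients in \cite{LMX23} and to algebraically integrable foliations of any dimension in \cite{CHLX23}. Both papers build on the foliated minimal model program.
\end{enumerate}

None of the tools listed in (3) is invoked here. About foliations we need only two substantial results, the algebraicity theorem of Campana and P\u{a}un and the theorem of McQuillan and Pereira on surfaces. Both are also needed in \cite{LLM23}. Our remaining inputs concern usual pairs and Hodge theory, and are stated in Section \ref{sec: prelim}.

\medskip

\noindent\textit{Idea of the proof of Theorem \ref{thm: main}}. An effective divisor of degree zero vanishes. So it is enough to find one nonzero section of a bounded multiple of $K_{\Ff}+B$. Being a section is a condition in codimension one, which can be checked on $X$ however singular $X$ is. Assume that $B\neq0$ and $0<\rk\Ff<\dim X$. There are two cases.

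Suppose first that $\Ff$ is not induced by a pencil of surfaces. Then $\Ff$ contains a foliation $\Ee$ by rational curves, and $K_{\Ff}+B\sim(K_{\Ee}+B)+M$, where $M$ is zero or comes from a foliated surface. Explicit products of forms $du/u$ give sections of multiples of $K_{\Ee}+B$. Both summands have non-negative degree, so both have degree zero. This forces $B$ to be horizontal and puts $M$ within the range of Pereira's theorem. No boundary or moduli part ever appears on the base.

Suppose next that $\Ff$ is induced by a rational map to a curve $C$. The usual minimal model program gives a crepant model on which a bounded multiple of $K_{\Ff}+B$ is the pullback of a $\Qq$-divisor $D$ of degree zero on $C$. After taking residues, the fibers are klt. The maximum principle, applied to a fiber integral, then produces a rational function whose divisor is a bounded multiple of $D$.

Several of these ideas have a history. Starting from an algebraically integrable subfoliation is taken from \cite{LLM23}. Splitting $K_{\Ff}$ into non-negative pieces is familiar from \cite{Dru17,LPT18}, and the pairing of points in Lemma \ref{lem: dlog} comes from the classical invariant theory of points on a line. Proposition \ref{prop: model} is a low-dimensional version of \cite[Theorem 3.10]{ACSS21}. Proposition \ref{prop: torsion} is a version over a curve of theorems of Ambro \cite[Theorem 3.5]{Amb05} and Floris \cite{Flo14}. We follow them in using Deligne's finiteness theorem, and the use of Betti numbers goes back to \cite{FM00}. Reduction to lc centers appears in \cite{FG14} and \cite[Chapter 4]{Kol13}. We give direct proofs of all the versions that we need.

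\medskip

\noindent\textit{Structure of the paper}. Section \ref{sec: prelim} fixes notation and lists the quoted results. Section \ref{sec: curves} treats the first case. Sections \ref{sec: models} and \ref{sec: index} treat the second. Section \ref{sec: proof} combines them.

\section{Preliminaries}\label{sec: prelim}

Our terminology for pairs is that of \cite{KM98,Kol13}. We use dlt adjunction \cite[Theorems 4.16 and 4.19]{Kol13} and the existence and termination of the relative MMP for $\Qq$-factorial dlt threefold pairs \cite{Kol+92,Sho96}. The notation $B\in\Gamma$ means that the nonzero coefficients of $B$ lie in $\Gamma$. The notation $D\sim0$ means that $D$ is integral and principal.

\subsection{Foliations}

A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\Ff\subset T_X$ closed under the Lie bracket, and $K_{\Ff}$ is a Weil divisor with $\Oo_X(-K_{\Ff})\cong\det\Ff$. A \emph{foliated triple} $(X,\Ff,B)$ consists in addition of a $\Qq$-divisor $B\geq0$ such that $K_{\Ff}+B$ is $\Qq$-Cartier. For a birational morphism $\mu\colon Y\to X$ from a normal variety, let $\Ff_Y$ be the induced foliation and write
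$$K_{\Ff_Y}+B_Y=\mu^*(K_{\Ff}+B).$$
The triple is \emph{lc} if, for every $\mu$, all coefficients of $B_Y$ are at most $1$ and those of $\Ff_Y$-invariant divisors are at most $0$.

A dominant rational map $\varphi\colon X\dashrightarrow Z$ \emph{induces} the foliation $\ker d\varphi$. Such foliations are called \emph{algebraically integrable}. Replacing $\Cc(Z)$ by its algebraic closure in $\Cc(X)$ does not change the foliation. A prime divisor is \emph{horizontal} if it dominates $Z$, and \emph{vertical} otherwise. Vertical divisors are invariant under $\ker d\varphi$.

\begin{thm}[Campana--P\u{a}un]\label{thm: cp}
Let $\Ff$ be a foliation on a smooth projective variety. If $K_{\Ff}$ is not pseudo-effective, then $\Ff$ contains a nonzero algebraically integrable foliation $\Ee$ whose general leaves have rationally connected closures.
\end{thm}

Indeed, $K_{\Ff}\cdot\alpha<0$ for some movable class $\alpha$ \cite{BDPP13}. The maximal $\alpha$-destabilizing subsheaf $\Ee\subset\Ff$ is semistable of positive slope, so the bracket $\bigwedge^2\Ee\to\Ff/\Ee$ vanishes by comparison of slopes. Now \cite[Theorem 1.1]{CP19} applies to $\Ee$.

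\begin{thm}[McQuillan, Pereira]\label{thm: pereira}
Let $\Gg$ be a rank one foliation with reduced singularities on a smooth projective surface. Suppose that $K_{\Gg}$ is pseudo-effective and that the positive part of its Zariski decomposition is numerically trivial. Then $|kK_{\Gg}|\neq\emptyset$ for some $1\leq k\leq12$.
\end{thm}

Here $\kappa(K_{\Gg})=0$ by \cite{McQ08} (see \cite[Chapter 9]{Bru15}), and the bound is \cite[Theorem 1]{Per05}. By Seidenberg's theorem, a foliation on a smooth surface has reduced singularities after finitely many blow-ups \cite[Chapter 1]{Bru15}.

\subsection{Log Calabi-Yau pairs}

\begin{thm}\label{thm: classical}
For every DCC set $\Gamma\subset[0,1]\cap\Qq$ there is a positive integer $r$ such that $r(K_X+B)\sim0$ for all projective lc pairs $(X,B)$ with $\dim X\leq3$, $B\in\Gamma$, and $K_X+B\equiv0$.
\end{thm}

This combines \cite[Theorem 1.5]{HMX14} and \cite{Gon13} with \cite[Corollary 1.11]{PS09} for surfaces, and with \cite[Corollary 1.7]{Jia21} and \cite[Theorem 1.13]{Xu19} for threefolds; see also \cite{JL21}. We use dimension three only when $\Ff=T_X$.

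\begin{thm}\label{thm: surfaces}
Consider projective dlt surface pairs $(S,\Theta)$ with $K_S+\Theta\equiv0$.
\begin{enumerate}
\item \textup{(\cite[12.3.1]{Kol+92})} If $\lfloor\Theta\rfloor$ is disconnected, then it is the disjoint union of two irreducible curves.
\item \textup{(\cite[0.4(1)]{Ale94})} Fix $\epsilon>0$. The surfaces $S$ for which $\Theta\neq0$ and all log discrepancies of $(S,\Theta)$ exceed $\epsilon$ form a bounded family.
\end{enumerate}
\end{thm}

\subsection{Hodge theory}

Besides Griffiths transversality and the Hodge--Riemann relations, we use two results of Deligne.

\begin{thm}[{\cite[3.2.13 and 4.2.8(iii)]{Del71}}]\label{thm: deligne}
\leavevmode
\begin{enumerate}
\item If $U$ is a dense Zariski open subset of a smooth projective variety $T$, then the map $H^0(T,\Omega_T^e)\to H^e(U,\Cc)$ is injective.
\item If $g$ is a smooth projective morphism onto a smooth algebraic curve, then every rank one local subsystem of $R^eg_*\Cc$ has finite monodromy.
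\end{enumerate}
\end{thm}

\section{Foliations containing a family of rational curves}\label{sec: curves}

Let $X$ be a normal projective variety, and let $\Ee$ be induced by a map $X\dashrightarrow Z$ such that $\Cc(X)$ is the function field of a smooth conic $Q$ over $\Bbbk:=\Cc(Z)$. Each horizontal prime divisor on $X$ is a closed point of $Q$, with the same local ring. For a $\Qq$-divisor $\Delta$ on $Q$, we write $\Delta_X$ for the divisor on $X$ obtained by discarding the points that do not arise in this way.

\begin{lem}\label{lem: dlog}
Suppose that $\Delta$ has degree $2$ and coefficients in $\frac1r\Zz\cap[0,1]$. Then $|m(K_{\Ee}+\Delta_X)|\neq\emptyset$ for $m:=r\cdot(2r)!$.
\end{lem}

\begin{proof}
Let $\Bbbk'/\Bbbk$ be the splitting field of $\Supp\Delta$. Its degree divides $(2r)!$, and $Q_{\Bbbk'}\cong\Pp^1$. Write $r\Delta=x_1+\dots+x_{2r}$ over $\Bbbk'$, listing equal points consecutively. No point occurs more than $r$ times, so $x_j\neq x_{j+r}$. Choose $u_j\in\Bbbk'(Q)$ with divisor $x_j-x_{j+r}$. The $r$-canonical form
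$$\frac{du_1}{u_1}\cdots\frac{du_r}{u_r}$$
on $Q_{\Bbbk'}$ has divisor $-r\Delta$. A power of the product of its Galois conjugates is an $m$-canonical form $\sigma$ on $Q$ with divisor $-m\Delta$. We regard $\sigma$ as a rational section of $mK_{\Ee}$. The horizontal part of its divisor is $-m\Delta_X$.

It remains to see that $\sigma$ is regular along each vertical prime divisor $P$. Let $\xi$ generate $\Ee$ at the generic point of $P$, and let $P'$ be a divisor over $P$ on the normalization of $X$ in $\Bbbk'(Q)$. At a general point of $P'$ this cover is given in analytic coordinates by $y=w^k$, where $P=\{y=0\}$. Since $\xi$ is tangent to $P$ and $y\partial_y=\frac1kw\partial_w$, the lift of $\xi$ is regular and tangent to $P'$. Thus $\xi(u)/u$ is regular along $P'$ for every nonzero $u\in\Bbbk'(Q)$. The function $\sigma(\xi^{\otimes m})$ is a product of such terms, so it is regular along $P$.
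\end{proof}

\begin{prop}\label{prop: first case}
For every DCC set $\Gamma\subset[0,1]\cap\Qq$ there is a positive integer $I$ with the following property. Let $(X,\Ff,B)$ be a projective lc foliated triple with $K_{\Ff}+B\equiv0$ and $0\neq B\in\Gamma$. Assume that either
\begin{enumerate}
\item $\rk\Ff=1$, or
\item $\dim X=3$, $\rk\Ff=2$, and $\Ff$ is not algebraically integrable.
\end{enumerate}
Then $I(K_{\Ff}+B)\sim0$.
\end{prop}

\begin{proof}
Fix an ample divisor $H$ on $X$, and put $\deg_HD:=D\cdot H^{\dim X-1}$ for Weil divisors $D$. As $\deg_HK_{\Ff}=-\deg_HB<0$, Theorem \ref{thm: cp} applies on a resolution of $X$. Under either assumption the resulting foliation $\Ee\subset\Ff$ has rank one. So it is induced by a map $\varphi\colon X\dashrightarrow Z$ as above, with $Z$ smooth and projective.

\medskip

\noindent\textbf{Step 1}. We show that $M:=K_{\Ff}-K_{\Ee}$ satisfies
\begin{equation}\label{eq: M}
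\deg_HM\geq0,\quad\text{and if }\deg_HM=0\text{, then }|kM|\neq\emptyset\text{ for some }1\leq k\leq12.
\end{equation}
In case (1) we have $M\sim0$. In case (2), $\Ff$ is the pullback of a rank one foliation $\Gg$ on the surface $Z$, because it contains $\Ee$ (see \cite[Lemma 6.7]{AD13}). Only finitely many prime divisors of $X$ are mapped to points by $\varphi$, and their valuations restrict to divisorial valuations of $\Cc(Z)$. After blowing up $Z$, we may therefore assume that there are no such divisors and that $\Gg$ has reduced singularities. Since $\Gg$ is not algebraically integrable, $K_{\Gg}$ is pseudo-effective by Theorem \ref{thm: cp}. Let $L$ be the positive part of its Zariski decomposition.

Away from a subset of codimension two, $d\varphi$ defines a nonzero map $\Ff\to\varphi^*\Gg$ with kernel $\Ee$. Hence $M\sim\varphi^*K_{\Gg}+R$ for an integral divisor $R\geq0$. Let $\mu\colon Y\to X$ be a resolution such that $f:=\varphi\circ\mu$ is a morphism. Write $\mu^*H$ as the sum of an ample $\Qq$-divisor $A$ and an effective one. As $f^*L$ and $\mu^*H$ are nef,
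$$\deg_HM\geq f^*K_{\Gg}\cdot(\mu^*H)^2\geq f^*L\cdot(\mu^*H)^2\geq f^*L\cdot A^2\geq0.$$
If $\deg_HM=0$, then $L\equiv0$, and Theorem \ref{thm: pereira} gives $|kK_{\Gg}|\neq\emptyset$ for some $k\leq 12$. This proves \eqref{eq: M}.

\medskip

\noindent\textbf{Step 2}. In both cases take $\mu\colon Y\to X$ and $f\colon Y\to Z$ as in Step 1. The generic fiber of $f$ is $Q$. Over a dense open subset of $Z$, the sheaf $\Ff_Y/\Ee_Y$ is pulled back from $Z$. So $K_{\Ff_Y}|_Q\sim K_Q$, and $B_Y|_Q$ has degree $2$.

Let $\Delta$ be the restriction to $Q$ of the sum of $\mu_*^{-1}B$ and the reduced exceptional divisor of $\mu$. Then $\Delta\in\Gamma\cup\{1\}$, and $\Delta_X$ is the horizontal part of $B$. Log canonicity gives $\Delta\geq B_Y|_Q$, so $\lambda:=2/\deg\Delta\leq1$. Now
$$0=\deg_H(K_{\Ff}+B)=\deg_H(K_{\Ee}+\lambda\Delta_X)+\deg_H(B-\lambda\Delta_X)+\deg_HM.$$
The first term on the right is non-negative by Lemma \ref{lem: dlog}, the second because $B\geq\Delta_X$, and the third by \eqref{eq: M}. So all three vanish, and $B=\lambda\Delta_X$. Since $B\neq0$, we get $B=\Delta_X$ and $\lambda=1$, that is, $\deg\Delta=2$.

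There are only finitely many ways to write $2$ as a sum of positive elements of the DCC set $\Gamma\cup\{1\}$. Indeed, the number of terms is bounded, and any sequence of such expressions has a subsequence which is non-decreasing in each term, hence constant. Thus $r\Delta$ is integral for some $r$ depending only on $\Gamma$. Put $I:=12!\cdot r\cdot(2r)!$. By Lemma \ref{lem: dlog} and \eqref{eq: M}, the divisor
$$I(K_{\Ff}+B)=I(K_{\Ee}+\Delta_X)+IM$$
is linearly equivalent to an effective divisor. That divisor has degree zero, so it is zero.
\end{proof}

\section{Dlt models over a curve}\label{sec: models}

Let $g\colon V\to C$ be a surjective morphism of relative dimension $e$ from a normal projective variety to a smooth projective curve. For a finite set $\Sigma\subset C$, let $V_\Sigma$ be the reduced divisor supported on $g^{-1}(\Sigma)$. We write $K_g$ for the canonical divisor of the foliation induced by $g$. Its rational sections are the relative rational $e$-forms.

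At a general point of a component of a fiber, $g$ has the form $t=y^k$ in analytic coordinates $(x_1,\dots,x_e,y)$, and $dx_1\wedge\dots\wedge dx_e$ generates $\Oo_V(K_g)$. Since $dt/t=k\,dy/y$, we have
\begin{equation}\label{eq: Kg}
K_g=K_V+V_\Sigma-g^*(K_C+\Sigma)
\end{equation}
whenever all non-reduced fibers lie over $\Sigma$.

\begin{defn}
We call $(V,\Theta)$ \emph{$C$-dlt} if $\Theta\geq0$ is a $\Qq$-divisor with only horizontal components and $(V,\Theta+V_\Sigma)$ is dlt for every sufficiently large finite set $\Sigma\subset C$.
\end{defn}

\begin{lem}\label{lem: adjunction}
Let $(V,\Theta)$ be $C$-dlt. Let $W$ be an irreducible component of an intersection of components of $\lfloor\Theta\rfloor$, and assume that $g_W:=g|_W$ is surjective. Then $W$ is normal, and
$$(K_g+\Theta)|_W\sim_{\Qq}K_{g_W}+\Theta_W$$
with $(W,\Theta_W)$ $C$-dlt. Moreover, let $r$ be even, let $D$ be a $\Qq$-divisor on $C$, and let $\sigma$ be a rational section of $rK_g$ with $\dv\sigma+r\Theta=g^*D$. Then the Poincar\'e residue $\Res_W\sigma$ is a rational section of $rK_{g_W}$ with
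$$\dv(\Res_W\sigma)+r\Theta_W=g_W^*D.$$
\end{lem}

\begin{proof}
By dlt adjunction, $W$ is normal, and the residue map identifies sufficiently divisible multiples of $(K_V+\Theta+V_\Sigma)|_W$ and $K_W+\Diff$, where $(W,\Diff)$ is dlt. Adding a point $p$ to a large set $\Sigma$ adds $g_W^*p$ to $\Diff$. So we may assume that the vertical part of $\Diff$ lies over $\Sigma$. Every component of $W_\Sigma$ is a component of $W\cap V_\Sigma$, hence an lc center, hence has coefficient $1$ in $\Diff$. Thus $\Diff=\Theta_W+W_\Sigma$ with $\Theta_W$ horizontal, and \eqref{eq: Kg} gives the first assertion.

The pair is simple normal crossing at the generic point of $W$, so $\Res_W\sigma$ is defined. There is no sign ambiguity because $r$ is even. The last formula follows by applying the identification above to a power of $\sigma$.
\end{proof}

\begin{prop}\label{prop: model}
Let $(X,\Ff,B)$ be a projective lc foliated triple of dimension $3$ such that $K_{\Ff}+B\equiv0$ and $\Ff$ is induced by a map $\varphi\colon X\dashrightarrow C$ to a smooth projective curve. Then there is a projective birational morphism $\nu\colon V\to X$ such that $g:=\varphi\circ\nu$ is a morphism, $(V,\Theta)$ is $C$-dlt, and
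$$K_g+\Theta=\nu^*(K_{\Ff}+B),$$
where $\Theta$ is the sum of $\nu_*^{-1}B$ and the horizontal $\nu$-exceptional prime divisors.
\end{prop}

\begin{proof}
Vertical divisors are invariant, so $B$ is horizontal. Take a log resolution $\mu\colon Y\to X$ of $(X,B)$ such that $f:=\varphi\circ\mu$ is a morphism. Let $\Delta$ be the sum of $\mu_*^{-1}B$ and the horizontal exceptional prime divisors. Outside a finite set $\Sigma\subset C$, the pair $(Y,\Delta)$ is log smooth over $C$. After further blow-ups over $\Sigma$, the pair $(Y,\Delta+Y_\Sigma)$ is log smooth, and so $(Y,\Delta)$ is $C$-dlt. Log canonicity of $(X,\Ff,B)$ gives $\Delta\geq B_Y$.

Run a $(K_Y+\Delta+Y_\Sigma)$-MMP over $X\times C$. Since $Y$ is birational to its image in $X\times C$, this ends with a $\Qq$-factorial minimal model $(\nu,g)\colon V\to X\times C$. Enlarging $\Sigma$ only adds a pullback from $C$, so $(V,\Theta)$ is $C$-dlt. By \eqref{eq: Kg},
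$$P:=K_g+\Theta-\nu^*(K_{\Ff}+B)$$
is nef over $X\times C$. It is the pushforward of $\Delta-B_Y$, so it is effective and $\nu$-exceptional. Suppose that $P\neq0$.

Let $H$ be very ample on $X$. If $\nu(\Supp P)$ has dimension one, let $T\in|\nu^*H|$ be general. Otherwise let $T$ be a general hyperplane section of $V$. Then $P|_T$ is nonzero, effective, and contracted by the birational morphism $\nu|_T$, so $(P|_T)^2<0$. Hence there are a component $E$ of $P$ and a component $\gamma$ of $E\cap T$ such that
$$P\cdot\gamma<0\quad\text{and}\quad\nu^*H\cdot\gamma=0.$$
As $P$ is nef over $X\times C$, the curve $\gamma$ dominates $C$. So $E$ is horizontal, and it is therefore a component of $\lfloor\Theta\rfloor$. By Lemma \ref{lem: adjunction}, $E$ is normal and $P|_E\equiv K_{g_E}+\Theta_E$. Since $T$ is general in a base-point-free system, $\gamma$ lies in the smooth locus of $E$ and is nef on $E$.

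Let $A$ be the restriction to $E$ of a general member of $|k\nu^*H|$, where $k\gg0$, and put
$$L:=K_{g_E}+\Theta_E+A\equiv(P+k\nu^*H)|_E.$$
Then $L\cdot\gamma<0$, and $\Theta_E+A$ has coefficients in $[0,1]$. Let $G$ be a component of a general fiber of $g_E$. We have $L\cdot G\geq0$: if $\nu$ contracts $G$ this holds because $P$ is nef over $X\times C$, and otherwise it holds because $k\gg0$.

If $G$ is rational, then $(\Theta_E+A)\cdot G\geq2$. Scale the horizontal part of $\Theta_E+A$ down to degree $2$, and apply Lemma \ref{lem: dlog} to the Stein factorization of $g_E$. This shows that a multiple of $L$ is effective. If $G$ is not rational, then Theorem \ref{thm: cp}, applied on the minimal resolution of $E$, gives $K_{g_E}\cdot\gamma\geq0$. In both cases $L\cdot\gamma\geq0$, a contradiction. Thus $P=0$.
\end{proof}

\section{Index theorem for pencils of surfaces}\label{sec: index}

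\subsection{Klt fibers}

\begin{prop}\label{prop: torsion}
For every positive integer $r$ there is a positive integer $N=N(r)$ with the following property. Let $g\colon W\to C$ be a surjective morphism with connected fibers, of relative dimension $e\in\{1,2\}$, from a normal projective variety to a smooth projective curve. Let $\Theta\geq0$ be a horizontal $\Qq$-divisor on $W$. Assume that
\begin{enumerate}
\item the general fiber $(W_t,\Theta_t)$ is klt, and $\Theta\neq0$ if $e=2$, and
\item $\dv\sigma+r\Theta=g^*D$ for a rational section $\sigma$ of $rK_g$ and a $\Qq$-divisor $D=\sum d_p\,p$ of degree zero on $C$.
\end{enumerate}
Then $ND\sim0$.
\end{prop}

\begin{proof}
We write $C^\circ$ for a sufficiently small dense Zariski open subset of $C\setminus\Supp D$. For $t\in C^\circ$, the restriction $\sigma_t$ is an $r$-canonical form on $W_t$ with divisor $-r\Theta_t$. Let $W_t^\circ$ be the smooth locus of $W_t\setminus\Supp\Theta_t$.

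\medskip

\noindent\textbf{Step 1}. We choose $N$. If $e=1$, then $W_t^\circ$ is an elliptic curve or the complement of at most $2r$ points in $\Pp^1$. If $e=2$, then all log discrepancies of $(W_t,\Theta_t)$ are at least $1/r$, so $W_t$ is bounded by Theorem \ref{thm: surfaces}(2). The divisor $r\Theta_t\in|-rK_{W_t}|$ then has bounded degree. In both cases the possible $W_t^\circ$ form a bounded family depending only on $r$. So they have the homotopy types of finitely many finite CW complexes. Hence there is $b=b(r)$ bounding the $e$-th Betti number of every unramified cover of $W_t^\circ$ of degree $r$. Let $N$ be a common multiple of the orders of all roots of unity of degree at most $b$ over $\Qq$.

\medskip

\noindent\textbf{Step 2}. We extract an $r$-th root of $\sigma$. Write $\sigma=a\tau^{\otimes r}$, with $\tau$ a relative rational $e$-form and $a\in\Cc(W)$. Let $\widetilde W$ be a $\mu_r$-equivariant resolution of the normalization of $W$ in $\Cc(W)[z]/(z^r-a)$, which is an isomorphism over the smooth locus. It may be disconnected. The relative form $\omega:=z\tau$ satisfies $\omega^{\otimes r}=\sigma$. Over $C^\circ$, the map $\widetilde g\colon\widetilde W\to C$ is smooth, and the inverse images $U_t\subset\widetilde W_t$ of $W_t^\circ$ are dense and form a topological fiber bundle. Each $U_t\to W_t^\circ$ is unramified of degree $r$.

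A rational top form on a smooth projective variety is holomorphic if and only if it is square integrable. The klt condition says that $\int_{W_t}|\sigma_t|^{2/r}<\infty$, so $\omega_t$ is holomorphic. Any holomorphic $e$-form on $\widetilde W_t$ with the same $\mu_r$-character is $\psi\omega_t$, where $\psi\in\Cc(W_t)$ and $\int_{W_t}|\psi|^2|\sigma_t|^{2/r}<\infty$. Since $\sigma_t$ has no zeros, $\psi$ has no poles, and so it is constant. Thus $\omega_t$ spans its $\mu_r$-eigenspace in $H^{e,0}(\widetilde W_t)$.

Consider the flat Hermitian form $\langle\alpha,\beta\rangle:=i^{e^2}\int\alpha\wedge\bar\beta$ on $R^e\widetilde g_*\Cc$. Let $\omega'$ be the Gauss--Manin derivative of $\omega$ in a local coordinate $t$. It is primitive and has the same character as $\omega$. By Griffiths transversality and the previous paragraph, $\omega'=c\,\omega+\eta$, where $c$ is a function and $\eta$ is primitive of type $(e-1,1)$. The Hodge--Riemann relations give
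\begin{equation}\label{eq: curvature}
\partial_t\partial_{\bar t}\log\langle\omega,\omega\rangle
=\frac{\langle\omega',\omega'\rangle\langle\omega,\omega\rangle-|\langle\omega',\omega\rangle|^2}{\langle\omega,\omega\rangle^2}
=\frac{\langle\eta,\eta\rangle}{\langle\omega,\omega\rangle}\leq0,
\end{equation}
with equality only where $\eta=0$.

\medskip

\noindent\textbf{Step 3}. We apply the maximum principle. Since $\deg D=0$, there is a harmonic function $u$ on $C\setminus\Supp D$ such that $u=d_p\log|t|+O(1)$ near every $p\in C$, where $t$ is a coordinate centered at $p$. By \eqref{eq: curvature},
$$v:=u-\frac r2\log\langle\omega,\omega\rangle$$
is subharmonic on $C^\circ$.

Let $p\in C\setminus C^\circ$. Near a general point of a component of $g^{-1}(p)$, choose coordinates $(x_1,\dots,x_e,y)$ with $t=y^k$. By (2), in these coordinates
$$\sigma=(\text{unit})\cdot y^{kd_p}(dx_1\wedge\dots\wedge dx_e)^{\otimes r}.$$
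Integrating $|\sigma_t|^{2/r}$ over this chart alone gives $\langle\omega_t,\omega_t\rangle\geq\delta|t|^{2d_p/r}$ for some $\delta>0$ and all small $t\neq0$. So $v$ is bounded above near $p$. Therefore $v$ extends to a subharmonic function on the compact curve $C$, and it is constant. In particular, $\eta=0$.

\medskip

\noindent\textbf{Step 4}. We construct a function with divisor $ND$. Since $\eta=0$, the lines $\Cc\omega_t$ form a rank one local subsystem of $R^e\widetilde g_*\Cc$. Let $\chi$ be its monodromy character. By Theorem \ref{thm: deligne}(2), the values of $\chi$ are roots of unity. By Theorem \ref{thm: deligne}(1), they are eigenvalues of the monodromy on $H^e(U_t,\Qq)$, a space of dimension at most $b$. Hence $\chi^N=1$.

On the universal cover of $C^\circ$, write $\omega=hs$, where $s$ is flat and $h$ is a nowhere vanishing holomorphic function. Then $h^{rN}$ descends to $C^\circ$. As $\langle s,s\rangle$ and $v$ are constant, $\log|h^{rN}|-Nu$ is constant. So $|h^{rN}|$ is comparable to $|t|^{Nd_p}$ near every $p\in C$. Thus $h^{rN}$ is a rational function on $C$ with divisor $ND$.
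\end{proof}

\subsection{The general case}

\begin{prop}\label{prop: second case}
For every DCC set $\Gamma\subset[0,1]\cap\Qq$ there is a positive integer $I$ with the following property. Let $(X,\Ff,B)$ be a projective lc foliated triple of dimension $3$ with $K_{\Ff}+B\equiv0$ and $0\neq B\in\Gamma$. If $\Ff$ is algebraically integrable of rank $2$, then $I(K_{\Ff}+B)\sim0$.
\end{prop}

\begin{proof}
Choose a map $X\dashrightarrow C$ inducing $\Ff$, with $\Cc(C)$ algebraically closed in $\Cc(X)$. Let $\nu\colon V\to X$, $g\colon V\to C$, and $\Theta$ be given by Proposition \ref{prop: model}. Then $g$ has connected fibers. Its general fiber $(S,\Theta_S)$ is a dlt surface pair with $K_S+\Theta_S\equiv0$ and $0\neq\Theta_S\in\Gamma\cup\{1\}$. By Theorem \ref{thm: classical}, $r(K_S+\Theta_S)\sim0$ for an even integer $r$ depending only on $\Gamma$.

By generic base change, there is a rational section $\sigma$ of $rK_g$ such that $\dv\sigma+r\Theta$ is vertical. This divisor is numerically trivial, so Zariski's lemma gives
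$$\dv\sigma+r\Theta=g^*D$$
for a $\Qq$-divisor $D$ of degree zero on $C$. Let $N=N(r)$ be as in Proposition \ref{prop: torsion}. It suffices to show that $2ND\sim0$. Indeed, we then have $2Nr(K_g+\Theta)\sim0$, and pushing forward by $\nu$ proves the proposition with $I=2Nr$.

\medskip

\noindent\textbf{Case 1}. $\lfloor\Theta_S\rfloor=0$. Then $(S,\Theta_S)$ is klt, and $ND\sim0$ by Proposition \ref{prop: torsion}.

\medskip

\noindent\textbf{Case 2}. $\lfloor\Theta_S\rfloor$ is nonzero and its components are disjoint. By Theorem \ref{thm: surfaces}(1), it has at most two components. Let $W$ be a component of $\lfloor\Theta\rfloor$, with Stein factorization $W\to C'\xrightarrow{\pi}C$. Then $\deg\pi\leq2$. Since $(S,\Theta_S)$ is plt, the general fiber of $(W,\Theta_W)\to C'$ is klt. By Lemma \ref{lem: adjunction}, Proposition \ref{prop: torsion} applies to $\Res_W\sigma$ and $\pi^*D$. So $N\pi^*D\sim0$, and pushing forward by $\pi$ gives $2ND\sim0$.

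\medskip

\noindent\textbf{Case 3}. Two components of $\lfloor\Theta_S\rfloor$ meet. By Theorem \ref{thm: surfaces}(1), $\lfloor\Theta_S\rfloor$ is connected. At each of its nodes, $\sigma|_S$ has a double residue in $\Cc^*$. Suppose that a component $T$ contains two nodes. Since $K_T+\Diff\equiv0$, we have $T\cong\Pp^1$, and the different is the sum of these two points. So $\Res_T(\sigma|_S)=c\,(dz/z)^{\otimes r}$ in a suitable coordinate. As $r$ is even, the double residue is $c$ at both nodes. By connectedness, it is the same at all nodes of $\lfloor\Theta_S\rfloor$.

Now let $W$ be a horizontal curve in the intersection of two components of $\lfloor\Theta\rfloor$. By Lemma \ref{lem: adjunction}, $\Res_W\sigma$ is a rational function on $W$ with divisor $g_W^*D$. We have just seen that it is constant on the general fibers of $g_W$, so it is the pullback of a rational function on $C$. Hence $D\sim0$.
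\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $I$ be the product of the integers given by Theorem \ref{thm: classical} and Propositions \ref{prop: first case} and \ref{prop: second case}. Both assertions are vacuous if $B=0$, so assume that $B\neq0$. Then $\Ff\neq0$, because every divisor is invariant under the zero foliation, while no component of $B$ is invariant.

If $\Ff=T_X$, apply Theorem \ref{thm: classical}. If $\dim X=3$ and $\Ff$ is algebraically integrable of rank $2$, apply Proposition \ref{prop: second case}. Every remaining case is covered by Proposition \ref{prop: first case}. Thus $I(K_{\Ff}+B)\sim0$, which is (2). In particular $IB$ is integral, which is (1).
\end{proof}

\end{document}
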